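\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\rk}{rk}

\title[Formality of Milnor Fibers]{Formality of Milnor Fibers of Hyperplane Arrangements is not Combinatorial}
\author{Claude}
\date{Autonomous unpublished manuscript}

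\begin{document}

\begin{abstract}
We construct two arrangements of $58$ hyperplanes in $\CC^8$ with the same intersection lattice such that the Milnor fiber of the first is formal and that of the second is not. The two fibers have the same Betti numbers and the same algebraic monodromy over $\QQ$. We also construct arbitrarily many arrangements with a common lattice whose Milnor fibers have isomorphic rational cohomology algebras, compatibly with the monodromy, but pairwise different rational homotopy types. All the examples are defined over $\QQ$, and they are distinguished by truncations of a higher Alexander invariant.
\end{abstract}

\maketitle

A central arrangement $\cB$ of $n$ complex hyperplanes, with reduced equation $Q=0$, gives rise to two affine manifolds: the projective complement $U(\cB)$ and the \emph{Milnor fiber} $F(\cB)=\{Q=1\}$. The second is a cyclic cover of the first, and its deck group is generated by the \emph{monodromy}, multiplication by $e^{2\pi i/n}$. By Brieskorn~\cite{Br}, logarithmic forms embed $H^*(U(\cB);\CC)$ in the de Rham algebra, so $U(\cB)$ is formal. By Orlik and Solomon~\cite{OS}, its cohomology algebra depends only on the intersection lattice. Thus the rational homotopy type of the complement is combinatorial, although its fundamental group is not~\cite{Ry}.

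Much less is known about $F(\cB)$. Papadima and Suciu~\cite{PS1} asked whether Milnor fibers of reduced polynomials are always $1$-formal, and Zuber~\cite{Zu} found an arrangement of nine lines for which this fails. Suciu~\cite{Su} has recently given further examples by means of multinets. There the obstruction can be read from the lattice. On the side of cohomology, the monodromy on $H^1$ is combinatorial for line arrangements with only double and triple points~\cite{PS2}, and its eigenvalues have order at most five for all essential line arrangements~\cite{XYZ}. This leaves two questions. Is there a combinatorial criterion for the formality of $F(\cB)$? Do the lattice, the cohomology algebra of $F(\cB)$ and the monodromy together determine its rational homotopy type?

We answer both in the negative (Theorems~\ref{thm-formal} and~\ref{thm-type}). The construction has three steps.
\begin{enumerate}[(S1)]
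\item A chain of planes in $\PP^3$ can be closed up in two ways, which differ by a sign that the lattice does not record. The sign decides whether a certain twisted cohomology class exists.
\item An operation on arrangements, which we call suspension, erases this difference from the twisted Betti numbers and transfers it to the cup product. Each further suspension moves it one order deeper into a higher Alexander invariant.
\item Two parallel connections turn the twisted cohomology into the $(-1)$-eigenspace of the monodromy of a reduced arrangement.
\end{enumerate}

Several of the tools come from earlier work. The sign in (S1) is an analogue for planes of the linking invariant of Artal, Florens and Guerville-Ball\'e~\cite{AFG}, and the contribution of unramified components to twisted cohomology was described for curves by Artal~\cite{Ar}. Truncations of the Alexander invariant by powers of the augmentation ideal were used by Artal, Carmona, Cogolludo and Marco~\cite{ACCM} to separate Rybnikov's groups; we apply them in higher degree. Step (S3) is the polarization of Denham and Suciu~\cite{DS}.

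Our examples have rank at least eight, and the cohomology of their Milnor fibers differs from that of the complements only in the two highest degrees. We do not decide whether $1$-formality, or the first Betti number of the Milnor fiber, is combinatorial.

Section~\ref{sec-signed} contains the definitions and Step (S1). The invariants are introduced in Section~\ref{sec-alex}, and their behavior under suspension is computed in Section~\ref{sec-susp}. Section~\ref{sec-milnor} carries out Step (S3) and proves the two theorems.

\section{Signed Arrangements and Cycles of Planes}
\label{sec-signed}

Two manifolds are said to have the same \emph{rational homotopy type} if their Sullivan algebras of polynomial forms are joined by a chain of quasi-isomorphisms of commutative differential graded algebras (cdga's). A manifold is \emph{formal} if this algebra is so joined to its cohomology. Formality may be tested over $\CC$, with the de Rham algebra~\cite{Sul}. In this section cohomology has rational coefficients unless otherwise stated.

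We will use the following standard vanishing theorem.

\begin{proposition}[see~\cite{CDO}]
\label{prop-van}
Let $\cA$ be an essential central arrangement in $\CC^{d+1}$. Consider a complex rank one local system on $U(\cA)$ with monodromy $\lambda_H$ around $H\in\cA$. If $\prod_{H\supset X}\lambda_H\neq1$ for every flat $X$ with $0\neq X\neq\CC^{d+1}$, then its homology and cohomology vanish outside degree $d$.
\end{proposition}

\begin{definition}
A \emph{signed arrangement} is an essential central arrangement $\cA$ in $\CC^{d+1}$, defined over $\QQ$, together with a sign $\pm1$ for each hyperplane, the product of all the signs being $1$. The rank one local system on $U(\cA)$ with these monodromies is denoted by $\chi$. Two signed arrangements have the \emph{same combinatorics} if there is a bijection between them that preserves the signs and the ranks of all subsets.

We say that $\cA$ is \emph{almost nonresonant} if $H^i(U(\cA);\chi)=0$ for $i<d-1$. Its \emph{defect} is then $h(\cA):=\dim H^{d-1}(U(\cA);\chi)$.
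\end{definition}

\begin{example}[Cycles of planes]
\label{ex-cycles}
To $c=(1,c_1,c_2,c_3)$, with $c_1c_2c_3\neq0$, we associate the plane $x_0+c_1x_1+c_2x_2+c_3x_3=0$ in $\PP^3$. These vectors form a torus under coordinatewise multiplication. Consider its one-parameter subgroups
\[
\tau_1(t)=(1,1,t,t),\qquad \tau_2(t)=(1,t,1,t),\qquad \tau_3(t)=(1,t,t,1),
\]
with subscripts read modulo $3$. The homomorphism $(a_1,a_2,a_3)\mapsto\prod_j\tau_j(a_j)$ has kernel $\{\pm(1,1,1)\}$.

A \emph{cycle of type} $\varepsilon=\pm1$ is a family of nine planes $c^{(i)}$, $i\in\ZZ/9\ZZ$, such that
\[
c^{(i+1)}=c^{(i)}\tau_i(t_i),\qquad t_it_{i+3}t_{i+6}=\varepsilon\qquad(i\in\ZZ/9\ZZ).
\]
The cycles of a given type are parametrized by a split torus over $\QQ$. Any one of the vectors $c^{(i)}$ and any six consecutive $t_i$ serve as coordinates on it.

Fix $r\geq1$. For $0\leq h\leq r$, let $\cA_h$ consist of the four coordinate planes, with sign $-1$, and of $r$ cycles, all of whose planes have sign $+1$. We take $h$ cycles of type $+1$ and $r-h$ of type $-1$. The parameters are rational and general, that is, they avoid finitely many proper subvarieties which appear in the next proof.
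\end{example}

\begin{proposition}
\label{prop-comb}
The signed arrangements $\cA_0,\dots,\cA_r$ have the same combinatorics. Moreover, if $c$ and $c'$ are two different planes of the cycles and $c'/c$ lies in the image of some $\tau_j$, then they are consecutive planes of one cycle.
\end{proposition}

\begin{proof}
It suffices to compare the ranks of sets of at most four planes. Such a set omits two consecutive planes of each cycle. The other seven planes of that cycle are expressed in terms of one free vector and six free parameters $t_i$, by formulas which do not involve $\varepsilon$. Hence the general rank of the set is independent of the types.

Two non-consecutive planes of a cycle are joined by an arc of two, three or four steps. Their quotient therefore sweeps out a subtorus of dimension at least two as the parameters vary. For planes in different cycles it sweeps out the whole torus. In both cases a general quotient avoids the three curves $\tau_j(\CC^*)$.
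\end{proof}

Let $T\subset\PP^3$ be the complement of the coordinate planes. The local system $\chi$ is defined on all of $T$, and corresponds to the double cover $W^2=x_0x_1x_2x_3$, where $W$ has weight two. We identify cohomology with coefficients in $\chi$ with the anti-invariant cohomology of this cover.

Let $P$ be the part in $T$ of a plane $c$, and put $X_0=x_0$ and $X_j=c_jx_j$, so that $X_0+X_1+X_2+X_3=0$ on $P$. The three lines $\delta_j=\{X_0+X_j=0\}\subset P$ will be called the \emph{diagonals} of $P$. Choose $\rho\in\CC$ with $\rho^2=c_1c_2c_3$ and put $w=\rho W$. Then $w^2=X_0X_1X_2X_3$, and the preimage of $\delta_j$ has two components
\[
\delta_j^{\pm}=\{X_0+X_j=0,\ w=\pm X_0X_{j+1}\},
\]
where $j+1$ is taken cyclically in $\{1,2,3\}$.

\begin{lemma}
\label{lem-diag}
One has $H^0(P;\chi)=H^1(P;\chi)=0$. The class
\[
\kappa(c,\rho):=[\delta_j^+]-[\delta_j^-]\in H^2(P;\chi)
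\]
is non-zero and independent of $j$, and $\kappa(c,-\rho)=-\kappa(c,\rho)$.
\end{lemma}

\begin{proof}
The functions $X_0/(X_0+X_1)$ and $X_2/(X_2+X_3)$ identify $P\setminus\delta_1$ with $(\CC\setminus\{0,1\})^2$, and $\chi$ is non-trivial on both factors. Hence its cohomology vanishes in degrees $0$ and $1$. By the Gysin sequence the same holds on $P$, and $H^0(\delta_1;\chi)\to H^2(P;\chi)$ is injective. Thus $[\delta_1^+]-[\delta_1^-]\neq0$.

On the double cover of $P$ one has
\[
(w-X_0X_3)(w+X_0X_3)=X_0X_3(X_0+X_1)(X_0+X_2).
\]
The two factors on the left have no common zero, and $X_3=-X_2$ on $\delta_1$. Therefore the divisor of $(w-X_0X_3)/(w+X_0X_3)$ is $\delta_1^-+\delta_2^+-\delta_1^+-\delta_2^-$. So $j=1$ and $j=2$ give the same class, and the case $j=3$ follows by permuting the indices cyclically. Changing the sign of $\rho$ exchanges $\delta_j^+$ and $\delta_j^-$.
\end{proof}

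\begin{proposition}
\label{prop-defect}
The signed arrangement $\cA_h$ is almost nonresonant of defect~$h$.
\end{proposition}

\begin{proof}
Put $U=U(\cA_h)$ and $Z=T\setminus U=\bigcup_aP_a$, where the $P_a$ are the parts in $T$ of the planes of the cycles. Since $\chi$ is non-trivial on the torus $T$, we have $H_c^*(T;\chi)=0$. Hence $H^i(U;\chi)$ is dual to $H_c^{6-i}(U;\chi)\cong H_c^{5-i}(Z;\chi)$. Consider the exact sequence of sheaves
\[
0\to\chi|_Z\to\bigoplus_a\chi|_{P_a}\to\cQ\to0.
\]
The sheaf $\cQ$ is supported on the lines $L=P_a\cap P_b$. Off a finite set, its restriction to a line contained in $m$ of the planes is a sum of $m-1$ copies of $\chi|_L$. By Lemma~\ref{lem-diag}, $H^i_c(P_a;\chi)=0$ for $i\geq3$. So $H_c^i(Z;\chi)=0$ for $i\geq4$, and $H_c^3(Z;\chi)$ is the cokernel of $\bigoplus_aH^2_c(P_a;\chi)\to H^2_c(\cQ)$. Only the lines on which $\chi$ is trivial contribute to $H_c^2(\cQ)$.

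If $\chi$ is trivial on $L$, all the zeros of $x_0x_1x_2x_3$ on the closure of $L$ have even order. Then this closure meets two opposite edges of the coordinate tetrahedron, and $L$ is a diagonal $\delta_j$ of each plane containing it. Two planes $c,c'$ share the diagonal $\delta_j$ exactly when $c'/c\in\tau_j(\CC^*)$. By Proposition~\ref{prop-comb}, the lines in question are the intersections of consecutive planes, and each lies on just two planes. Dualizing,
\[
H^2(U;\chi)\cong\ker\Big(\bigoplus_LH^0(L;\chi)\to\bigoplus_aH^2(P_a;\chi)\Big),
\]
where $L$ runs over these lines and the map is the difference of the two Gysin maps.

This map splits as a sum over the cycles. In a cycle of type $\varepsilon$, choose a square root $\rho_0$ for $c^{(0)}$ and define $\rho_{i+1}=t_i\rho_i$ for $0\leq i\leq8$. Then $\rho_i$ is a square root for $c^{(i)}$, and $\rho_9=\varepsilon^3\rho_0=\varepsilon\rho_0$. Over $\delta_j$, the component $\delta_j^+$ is given by $W=c_{j+1}x_0x_{j+1}/\rho$. This equation does not change when $(c,\rho)$ is replaced by $(c\tau_j(t),t\rho)$. Writing $\kappa_i=\kappa(c^{(i)},\rho_i)$, the nine lines of the cycle are therefore sent to
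\[
\kappa_1-\kappa_0,\quad\dots,\quad\kappa_8-\kappa_7,\quad\varepsilon\kappa_0-\kappa_8.
\]
The $\kappa_i$ are non-zero and lie in different summands. So the kernel has dimension one if $\varepsilon=1$, and zero if $\varepsilon=-1$.
\end{proof}

\section{A Higher Alexander Invariant and its Truncations}
\label{sec-alex}

Let $X$ be a connected manifold with the homotopy type of a finite complex. Let $\Lambda_X$ be the completed symmetric algebra of $H_1(X;\CC)$, a power series ring in $b_1(X)$ variables, and let $\fm$ be its maximal ideal. We regard $\Lambda_X$ as a local system on $X$, in which a loop $\gamma$ acts by multiplication by $\exp[\gamma]$. Put
\[
\theta_{i,j}(X):=\dim_\CC H_i(X;\Lambda_X/\fm^j).
\]
The following fact is well known (compare~\cite{Sul,DP}).

\begin{lemma}
\label{lem-inv}
The numbers $\theta_{i,j}(X)$ depend only on the rational homotopy type of $X$. If $X$ is formal, they are the dimensions of the homology groups of the \emph{linear complex} $H_*(X;\CC)\otimes\Lambda_X/\fm^j$, whose differential is induced by the transpose $H_{i+1}\to H_i\otimes H_1$ of the cup product.
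\end{lemma}

\begin{proof}
Let $\Omega$ be a complex cdga with cohomology $H^*(X;\CC)$. Choose cocycles $\omega_a$ representing a basis of $H^1$, let $t_a$ be the dual basis, and put $\omega=\sum\omega_a\otimes t_a$. Consider the complex $(\Omega\otimes(\Lambda_X/\fm^j)^*,d+\omega)$. Another choice replaces $\omega$ by $\omega+d\eta$, with $\eta\in\Omega^0\otimes\fm$, and the two complexes are isomorphic through $\exp\eta$. Filtering by powers of $\fm$, one sees that a quasi-isomorphism of cdga's induces a quasi-isomorphism of these complexes. For the de Rham algebra, the complex computes the dual of $H_*(X;\Lambda_X/\fm^j)$. For the cohomology algebra, it is dual to the linear complex.
\end{proof}

\begin{definition}
Let $\cA$ be an almost nonresonant signed arrangement in $\CC^{d+1}$, let $U=U(\cA)$, and put $\LL_U=\chi\otimes\Lambda_U$. The \emph{Alexander invariant} of $\cA$ is the $\Lambda_U$-module $A=A(\cA):=H_{d-1}(U;\LL_U)$. We record its truncations in the series
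\[
p_\cA(z):=(1-z)^{b_1(U)}\sum_{j\geq0}\dim\big(\fm^jA/\fm^{j+1}A\big)\,z^j.
\]
\end{definition}

\begin{remark}
\label{rem-min}
A finite complex of free modules over a local ring is homotopy equivalent to a minimal one, whose ranks are the Betti numbers of its reduction modulo $\fm$. Hence the chain complex of $U$ with coefficients in $\LL_U$ may be taken to lie in degrees $d-1$ and $d$. It follows that
\[
H_{d-1}(U;\LL_U\otimes R)=A\otimes R
\]
for every $\Lambda_U$-algebra $R$. Likewise, a complex whose reduction has homology in a single degree may be replaced by one free module. We will use both facts without further comment.
\end{remark}

\begin{lemma}
\label{lem-p}
One has $p_\cA(0)=h(\cA)$. If $h(\cA)>0$, then $p_\cA$ is not constant.
\end{lemma}

\begin{proof}
The space $A/\fm A=H_{d-1}(U;\chi\otimes\CC)$ has dimension $h=h(\cA)$, so $A$ is a quotient of $\Lambda_U^h$. If $p_\cA$ is constant, the two modules have truncations of equal dimensions, and $A=\Lambda_U^h$ by Krull's intersection theorem. On the other hand, $\gamma\mapsto\chi(\gamma)\exp[\gamma]$ embeds $\CC[H_1(U;\ZZ)]$ in $\Lambda_U$. So the rank of $A$ is the dimension of $H_{d-1}$ for a general rank one local system, which is zero by Proposition~\ref{prop-van}. Thus $h=0$.
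\end{proof}

\section{Suspension and the Alexander Invariant}
\label{sec-susp}

Throughout this section, $\cA$ is an almost nonresonant signed arrangement in $\CC^{d+1}$ with more than $d+1$ hyperplanes.

\begin{definition}
\label{def-susp}
Let $\ell_1,\dots,\ell_\nu$ be a list of rational linear forms in which the equation of each hyperplane of sign $-1$ appears once, and that of each hyperplane of sign $+1$ appears twice. Note that $\nu$ is even. Choose $g_1,\dots,g_\nu\in\QQ$ so that, whenever $\sum_{i\in I}\lambda_i\ell_i=0$ is the relation of a minimal dependent subfamily, $\sum_{i\in I}\lambda_ig_i\neq0$. Put
\[
f_i(x,y)=\ell_i(x)+g_iy.
\]
Let $\cN$ be the arrangement in $\CC^{d+2}$ of the hyperplanes $f_i=0$, all with sign $-1$. The \emph{suspension} $\cS\cA$ is the arrangement in $\CC^{d+3}$, with coordinates $(x,u,v)$, formed by the hyperplanes $f_i(x,u-v)=0$, with sign $-1$, and the hyperplanes $u=0$ and $v=0$, with sign $+1$.
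\end{definition}

\begin{remark}
\label{rem-comb}
The combinatorics of $\cN$ and $\cS\cA$ depend only on that of $\cA$. Indeed, let $r(I)$ be the rank of $(\ell_i)_{i\in I}$ and write $f_I=(f_i)_{i\in I}$. Then
\begin{gather*}
\rk f_I=\min\{\#I,\,r(I)+1\},\\
\rk(f_I,u)=\rk(f_I,v)=\rk f_I+1,\qquad \rk(f_I,u,v)=r(I)+2.
\end{gather*}
These formulas also show that both arrangements are essential.
\end{remark}

\begin{notation}
\label{not-N}
Put $N=U(\cN)$ and $M=U(\cS\cA)$, of dimensions $d+1$ and $d+2$. We normalize $f_1=1$, so that $y$ is a function on $N$ and
\[
M=\{(\xi,u,v)\in N\times\CC^*\times\CC^*\mid u-v=y(\xi)\}.
\]
Let $\pi:M\to N$ be the projection, and let $a_u,a_v\in H^1(M;\QQ)$ be the classes of $du/(2\pi iu)$ and $dv/(2\pi iv)$. Then $H^1(M)=H^1(N)\oplus\langle a_u,a_v\rangle$. Accordingly $\Lambda_M=\Lambda_N[[s,t]]$, with $s,t$ dual to $a_u,a_v$.

Put $D=N\cap\{y=0\}$ and $N^\circ=N\setminus D$. Then $D=U(\cA)$. The local system of $\cN$ restricts on $D$ to that of $\cA$, and pulls back under $\pi$ to that of $\cS\cA$; we denote all three by $\chi$. Finally, let $e$ be the absolute value of the Euler characteristic of $N$, which is combinatorial.
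\end{notation}

The next lemma is a form of the classical description of twisted homology by bounded chambers. It requires no condition at infinity.

\begin{lemma}
\label{lem-chambers}
$H^i(N^\circ;\chi)=0$ for $i\neq d+1$.
\end{lemma}

\begin{proof}
In the chart $y=1$, the manifold $N^\circ$ is the complement in $\CC^{d+1}$ of the real affine hyperplanes $\ell_i+g_i=0$. They have normal crossings by the choice of the $g_i$. Consider the derived direct image of $\chi$ under $\operatorname{Re}:N^\circ\to\RR^{d+1}$.

Near a point of $\RR^{d+1}$, take affine coordinates in which the hyperplanes through the point are coordinate hyperplanes. The preimage of a small box is a product of strips, one of which is punctured for each such hyperplane. A punctured strip has no cohomology with coefficients in $\chi$, because the monodromy is $-1$. So the direct image is zero on the hyperplanes and is a constant sheaf of rank one on each chamber $C$. Hence
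\[
H^i(N^\circ;\chi)=\bigoplus_CH^i(\overline C,\partial C).
\]
A bounded chamber contributes in degree $d+1$ only. An unbounded chamber contains no line, since the $\ell_i$ span the dual space. Thus $\overline C$ is homeomorphic to a closed half-space and contributes nothing.
\end{proof}

\begin{proposition}
\label{prop-cup}
The following properties hold.
\begin{enumerate}[\rm(1)]
\item $H^*(N;\chi)$ is concentrated in degree $d+1$, where it has dimension $e$. The kernel $K$ of $H^{d+1}(N;\chi)\to H^{d+1}(N^\circ;\chi)$ has dimension $h(\cA)$.
\item $\cS\cA$ is almost nonresonant, and $\pi^*:H^{d+1}(N;\chi)\to H^{d+1}(M;\chi)$ is an isomorphism. In particular, $h(\cS\cA)=e$.
\item The classes of $H^1(N)$ annihilate $H^{d+1}(M;\chi)$, and the cup product
\[
H^{d+1}(M;\chi)\otimes\langle a_u,a_v\rangle\to H^{d+2}(M;\chi)
\]
has kernel $\pi^*K\otimes\langle a_u-a_v\rangle$.
\end{enumerate}
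\end{proposition}

\begin{proof}
Part (1) follows from Lemma~\ref{lem-chambers} and the Gysin sequence
\[
H^{i-1}(N^\circ;\chi)\to H^{i-2}(D;\chi)\to H^i(N;\chi)\to H^i(N^\circ;\chi).
\]

The map $(\pi,u)$ identifies $M$ with the complement in $N\times\CC^*$ of the smooth divisor $\{u=y\}\cong N^\circ$. This gives an exact sequence
\[
H^{i-2}(N^\circ;\chi)\to H^i(N\times\CC^*;\chi)\to H^i(M;\chi)\xrightarrow{\ \mathrm{res}\ }H^{i-1}(N^\circ;\chi).
\]
The middle map is bijective for $i\leq d+1$, which proves (2). It is injective for $i=d+2$, so multiplication by $a_u$ is injective on $H^{d+1}(M;\chi)$.

The first assertion of (3) holds because $H^{d+2}(N;\chi)=0$. Let $\alpha\in K$. The class $\pi^*\alpha$ vanishes on $\{u\neq v\}$, and $a_u-a_v$ vanishes on $\{\operatorname{Re}(u/v)>0\}$. These two open sets cover $M$, hence $\pi^*\alpha\cdot(a_u-a_v)=0$. Conversely, suppose that $\pi^*\alpha\cdot a_u+\pi^*\beta\cdot a_v=0$. Taking the residue along $v=0$ gives $\beta\in K$. Then $\pi^*(\alpha+\beta)\cdot a_u=0$, and so $\alpha=-\beta$.
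\end{proof}

Thus the twisted Betti numbers of $\cS\cA$ are combinatorial. We now show that its Alexander invariant retains that of $\cA$.

By Lemma~\ref{lem-chambers} and Proposition~\ref{prop-cup}, the homology of $N$ and of $N^\circ$ with coefficients in $\LL_N$ is free and concentrated in degree $d+1$. Let $E=H_{d+1}(N;\LL_N)\cong\Lambda_N^e$, and let $E'\subset E$ be the image of $H_{d+1}(N^\circ;\LL_N)$. The sequence of the pair $(N,N^\circ)$ and the Thom isomorphism give
\begin{equation}
\label{eq-quot}
E/E'\cong H_{d-1}(D;\LL_N)=A(\cA)\otimes_{\Lambda_D}\Lambda_N.
\end{equation}
The map $H_1(D;\CC)\to H_1(N;\CC)$ is injective, since the logarithmic forms of $N$ restrict onto those of $D$. So $\Lambda_N$ is a power series ring over $\Lambda_D$.

\begin{proposition}
\label{prop-alex}
The element $s+t$ annihilates $A(\cS\cA)$, and
\[
A(\cS\cA)\cong E[[s]]\big/sE'[[s]]
\]
as modules over $R:=\Lambda_M/(s+t)=\Lambda_N[[s]]$. Consequently,
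\begin{equation}
\label{eq-rec}
p_{\cS\cA}(z)=e\,(1-z)^2+z(1-z)\,p_\cA(z).
\end{equation}
\end{proposition}

\begin{proof}
Write $A=A(\cS\cA)$. Define $N\times S^1\to M$ by $u=(1+|y|)\vartheta$ and $v=u-y$, where $\vartheta\in S^1$. Its restriction to $\vartheta=1$ is a section $\sigma$ of $\pi$. Along $\sigma$ both $u$ and $v$ have positive real part, so $\sigma^*\LL_M=\LL_N\otimes\Lambda_M$. We obtain a homomorphism $E\otimes\Lambda_M\to A$. It is bijective modulo $\fm$ by Proposition~\ref{prop-cup}(2), hence surjective. The monodromy along $S^1$ is $\exp(s+t)$, so the homomorphism factors through
\[
H_{d+1}(N\times S^1;\LL_M)=E\otimes R=E[[s]].
\]
Thus $s+t$ annihilates $A$, and we have a surjection
\[
\sigma_*:E[[s]]\to A=H_{d+1}(M;\LL_M\otimes R).
\]

From now on we use the coefficients $\LL_M\otimes R$. This local system is the pull-back under $\psi=(\pi,u/v):M\to N\times\CC^*$ of the product of $\LL_N$ and the local system on $\CC^*$ with monodromy $\exp s$. We determine $\ker\sigma_*$ in three steps.

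\begin{enumerate}[(a)]
\item \emph{It contains $sE'[[s]]$.} The map $\psi$ identifies $M^\circ:=\pi^{-1}(N^\circ)$ with $N^\circ\times(\CC\setminus\{0,1\})$. By the K\"unneth formula, $H_{d+1}(M^\circ)=H_{d+1}(N^\circ;\LL_N)\otimes R/(s)$ is annihilated by $s$. Its image in $A$ contains $\sigma_*(E'[[s]])$.

\item \emph{It is contained in $sE[[s]]$.} One has $H_{d+1}(N\times\CC^*)=E[[s]]/sE[[s]]$, and $\psi_*\sigma_*$ is the quotient map.

\item \emph{It is contained in $E'[[s]]$.} The section $\sigma$ is a map of pairs $(N,N^\circ)\to(M,M^\circ)$. Under the Thom isomorphisms, the induced map on $H_{d+1}$ becomes $H_{d-1}(D)\to H_{d-1}(\pi^{-1}(D))$. On $\pi^{-1}(D)$ we have $u/v=1$, so the coefficients are pulled back from $D$, and $\pi_*$ is a left inverse of this map. Hence an element of $\ker\sigma_*$ vanishes in $H_{d+1}(N,N^\circ)=(E/E')[[s]]$.
\end{enumerate}

Since $sE[[s]]\cap E'[[s]]=sE'[[s]]$, the isomorphism follows. Expanding in powers of $s$,
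\[
A=E\times\prod_{i\geq1}s^i(E/E'),\qquad
\fm^jA=\fm_N^jE\times\prod_{i\geq1}s^i\,\fm_N^{\max\{j-i,0\}}(E/E'),
\]
where $\fm_N$ is the maximal ideal of $\Lambda_N$. Put $b=b_1(N)$. By~\eqref{eq-quot},
\[
\sum_{j\geq0}\dim\big(\fm^jA/\fm^{j+1}A\big)z^j=\frac{e}{(1-z)^b}+\frac{z}{1-z}\cdot\frac{p_\cA(z)}{(1-z)^b}.
\]
As $b_1(M)=b+2$, this is~\eqref{eq-rec}.
\end{proof}

\section{Formal and Non-formal Milnor Fibers}
\label{sec-milnor}

We keep the hypotheses and notation of Section~\ref{sec-susp}. The following arrangement is a polarization of $\cS\cA$ in the sense of~\cite{DS}.

\begin{definition}
Let $q$ be the least prime greater than $\nu+4$, and put $m=2q-\nu-4$, an even number greater than $q$. Let $\cB(\cA)$ be the arrangement of $2q$ hyperplanes in $\CC^{d+5}$, with coordinates $(x,u,v,u',v')$, defined by
\[
Q=uv\,\prod_{i=1}^{\nu}f_i(x,u-v)\,\prod_{j=1}^{m-1}(u'-ju)\,\prod_{j=1}^{3}(v'-jv).
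\]
\end{definition}

This arrangement is reduced, essential and defined over $\QQ$. It is obtained from $\cS\cA$ by parallel connection with two arrangements of rank two. Hence its lattice depends only on the combinatorics of $\cA$.

Let $U$ be its projective complement and $F$ its Milnor fiber, both of dimension $d+4$. The functions $u'/u$ and $v'/v$ give a decomposition
\[
U=M\times\Sigma,\qquad \Sigma:=(\CC\setminus\{1,\dots,m-1\})\times(\CC\setminus\{1,2,3\}).
\]
We put $B=N\times\Sigma$, so that $H^1(U)=H^1(B)\oplus\langle a_u,a_v\rangle$, and we put $\iota=2(m-2)$.

\begin{proposition}
\label{prop-ring}
There is a decomposition, invariant under the monodromy,
\[
H^*(F;\QQ)=H^*(U;\QQ)\oplus V^{d+3}\oplus V^{d+4}\oplus Y^{d+4},
\]
where superscripts are degrees, $V$ is the $(-1)$-eigenspace, and the eigenvalues on $Y$ are different from $\pm1$. It has the following properties.
\begin{enumerate}[\rm(1)]
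\item In each degree, the multiplicities of the eigenvalues depend only on the combinatorics of $\cA$. Moreover, $\dim V^{d+3}=\iota e$.
\item The classes of $H^1(B)$ annihilate $V^{d+3}$. The kernel of the product $V^{d+3}\otimes\langle a_u,a_v\rangle\to V^{d+4}$ is $K'\otimes\langle a_u-a_v\rangle$, for a subspace $K'\subset V^{d+3}$ of dimension $\iota\,h(\cA)$.
\item The algebra $H^*(F;\QQ)$ with its monodromy is determined, up to isomorphism, by the combinatorics and the defect of $\cA$.
\end{enumerate}
\end{proposition}

\begin{proof}
One has $H^*(F;\CC)=\bigoplus_{\zeta^{2q}=1}H^*(U;L_\zeta)$, where $L_\zeta$ has monodromy $\zeta$ around every hyperplane, and the summands are the eigenspaces. Since
\[
Q=u^mv^4\prod_if_i\,\prod_j(u'/u-j)\prod_j(v'/v-j),
\]
the system $L_\zeta$ is an exterior product. Its factor on $M$ has monodromies $\zeta^m$, $\zeta^4$ and $\zeta$ around $u=0$, $v=0$ and $f_i=0$, respectively. For $\zeta\neq1$ its factor on $\Sigma$ is non-trivial on both punctured lines, so the cohomology of that factor is concentrated in degree two and has dimension $\iota$.

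Suppose that $\zeta\neq\pm1$, so that $q$ divides its order. The sum of a non-empty proper subfamily of the exponents $m,4,1,\dots,1$ lies strictly between $0$ and $q$ if it omits $m$, and strictly between $q$ and $2q$ otherwise. By Proposition~\ref{prop-van}, $H^*(U;L_\zeta)$ is concentrated in degree $d+4$.

For $\zeta=-1$ the factor on $M$ is $\chi$, and everything is defined over $\QQ$. Thus $V^{i+2}=H^i(M;\chi)\otimes H^2(\Sigma;L_{-1})$, and Proposition~\ref{prop-cup} gives the decomposition, the dimension of $V^{d+3}$, and (2). The remaining multiplicities are determined by the Betti numbers of $U$, because every $L_\zeta$ has the Euler characteristic of $U$. This proves (1).

For degree reasons, the only non-zero products of homogeneous classes of positive degree in these summands are those inside $H^*(U)$ and those in $H^1(U)\cdot V^{d+3}$. The algebra $H^*(U)$, its subspace $H^1(B)$ and its elements $a_u,a_v$ are combinatorial~\cite{OS}. By (2), the other products are determined up to isomorphism by the dimensions of $K'$, $V^{d+3}$ and $V^{d+4}$. This proves (3).
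\end{proof}

\begin{lemma}
\label{lem-theta}
$\displaystyle\sum_{j\geq1}\big(\theta_{d+3,j}(F)-\theta_{d+3,j}(U)\big)z^{j-1}=\frac{\iota\,p_{\cS\cA}(z)}{(1-z)^{2q}}$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop-ring}, $H_1(F;\CC)=H_1(U;\CC)$, which has dimension $2q-1$. So $\Lambda_F=\Lambda_U$, and
\[
H_{d+3}(F;\Lambda_F/\fm^j)=\bigoplus_\zeta H_{d+3}(U;L_\zeta\otimes\Lambda_U/\fm^j).
\]
The summand for $\zeta=1$ has dimension $\theta_{d+3,j}(U)$, and those for $\zeta\neq\pm1$ vanish. For $\zeta=-1$, the chain complex of $\Sigma$ may be replaced by a free module of rank $\iota$ in degree two. This summand is therefore the sum of $\iota$ copies of $A(\cS\cA)\otimes_{\Lambda_M}\Lambda_U/\fm^j$. Since $\Lambda_U$ is a power series ring over $\Lambda_M$, the formula follows from the definition of $p_{\cS\cA}$.
\end{proof}

\begin{proposition}
\label{prop-formal}
The Milnor fiber of $\cB(\cA)$ is formal if and only if $h(\cA)=0$.
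\end{proposition}

\begin{proof}
Assume first that $h(\cA)=0$. By Grothendieck's theorem~\cite{Gr}, the inclusion of the algebraic differential forms of a smooth affine variety in its complex de Rham algebra is a quasi-isomorphism. It is thus enough to find a subalgebra of closed algebraic forms on $F$ that maps isomorphically onto $H^*(F;\CC)$. Note that algebraic forms on $F$ vanish above degree $d+4$.

Let $\Omega_{\log}$ be the algebra generated by the forms $d\log(\ell/\ell')$, where $\ell,\ell'$ are linear factors of $Q$. It maps isomorphically onto $H^*(U;\CC)$ by~\cite{Br}. The exponents $m$ and $4$ are even, so the double cover of $U$ defined by $L_{-1}$ is the pull-back of an algebraic double cover $\tilde B\to B$. This gives a morphism $F\to\tilde B$. By Proposition~\ref{prop-cup}(2), it identifies the anti-invariant part of $H^{d+3}(\tilde B;\CC)$ with $V^{d+3}\otimes\CC$. Choose a space of algebraic forms on $\tilde B$ mapping isomorphically onto this part, and let $\Omega_1$ be its pull-back to $F$.

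The forms in $\Omega_1$ come from forms of top degree on $\tilde B$. Hence their products with $1$-forms pulled back from $B$ are identically zero, and
\[
\Omega_2:=\Omega_1\wedge\Omega^1_{\log}=\Omega_1\wedge\frac{du}{u}+\Omega_1\wedge\frac{dv}{v},
\]
with $u,v$ normalized as in Notation~\ref{not-N}. Since $K'=0$, the space $\Omega_2$ injects into $V^{d+4}\otimes\CC$. Choose a space $\Omega_3$ of $(d+4)$-forms mapping isomorphically onto a complement of the image of $\Omega_{\log}^{d+4}\oplus\Omega_2$ in $H^{d+4}(F;\CC)$. Then
\[
\Omega_{\log}\oplus\Omega_1\oplus\Omega_2\oplus\Omega_3
\]
consists of closed forms and maps isomorphically onto $H^*(F;\CC)$. It is a subalgebra, because all the products of forms of positive degree not yet considered have degree greater than $d+4$. So $F$ is formal.

Conversely, assume that $F$ is formal. By Lemma~\ref{lem-inv}, $\theta_{d+3,j}(F)$ is computed by the linear complex of $F$. The monodromy is trivial on $H^1(F)$, so this complex splits into eigenspaces. The invariant part is the linear complex of the formal space $U$, and it contributes $\theta_{d+3,j}(U)$. The only other contribution in degree $d+3$ comes from $V$. By Proposition~\ref{prop-ring}(2), it is the reduction modulo $\fm^j$ of the $\Lambda_U$-module generated by the dual space $(V^{d+3})^*$, with the relations
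\[
(s+t)\,(V^{d+3})^*=0,\qquad s\,(K')^\perp=0.
\]
Writing $h=h(\cA)$, this module is
\[
\big(\Lambda_U/(s,t)\big)^{\iota(e-h)}\oplus\big(\Lambda_U/(s+t)\big)^{\iota h}.
\]
Comparison with Lemma~\ref{lem-theta} gives
\[
p_{\cS\cA}(z)=(e-h)(1-z)^2+h(1-z)=e(1-z)^2+z(1-z)\,h.
\]
By~\eqref{eq-rec}, $p_\cA$ is the constant $h$. Lemma~\ref{lem-p} now implies that $h=0$.
\end{proof}

It remains to apply these results to the cycles of planes.

\begin{theorem}
\label{thm-formal}
There are two central arrangements of $58$ hyperplanes in $\CC^8$, defined over $\QQ$ and with isomorphic intersection lattices, such that one Milnor fiber is formal and the other is not. The two Milnor fibers have the same Betti numbers, and their monodromies on rational cohomology are conjugate in every degree.
\end{theorem}

\begin{proof}
Take $r=1$ in Example~\ref{ex-cycles}. By Propositions~\ref{prop-comb} and~\ref{prop-defect}, $\cA_0$ and $\cA_1$ have the same combinatorics and are almost nonresonant, of defects $0$ and $1$. Here $d=3$, $\nu=4+2\cdot9=22$ and $q=29$. So $\cB(\cA_0)$ and $\cB(\cA_1)$ are arrangements of $58$ hyperplanes in $\CC^8$ with isomorphic lattices. By Proposition~\ref{prop-formal}, only the first has a formal Milnor fiber. The last assertion follows from Proposition~\ref{prop-ring}(1), since the monodromy has finite order.
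\end{proof}

\begin{theorem}
\label{thm-type}
For all $r\geq1$ and $k\geq2$ there are central arrangements $\cB_0,\dots,\cB_r$, defined over $\QQ$ and with isomorphic intersection lattices, whose Milnor fibers $F_0,\dots,F_r$ have the following properties.
\begin{enumerate}[\rm(1)]
\item The graded algebras $H^*(F_h;\QQ)$ are isomorphic, by isomorphisms that commute with the monodromy.
\item The numbers $\theta_{i,j}(F_h)$ are independent of $h$, for all $i$ and all $j\leq k$.
\item The rational homotopy types of $F_0,\dots,F_r$ are pairwise different.
\end{enumerate}
\end{theorem}

\begin{proof}
By Remark~\ref{rem-comb} and Proposition~\ref{prop-cup}(2), suspension can be iterated. The arrangements $\cS^{k-1}\cA_h$ have the same combinatorics and are almost nonresonant. Since $k-1\geq1$, they also have the same defect. Put $\cB_h=\cB(\cS^{k-1}\cA_h)$. Then (1) follows from Proposition~\ref{prop-ring}(3).

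Applying~\eqref{eq-rec} $k$ times and using Lemma~\ref{lem-p}, we obtain
\[
p_{\cS^k\cA_h}-p_{\cS^k\cA_{h'}}=z^k(1-z)^k\big(p_{\cA_h}-p_{\cA_{h'}}\big)=(h-h')z^k+O(z^{k+1}).
\]
The complements $U(\cB_h)$ are formal and have isomorphic cohomology algebras, so they have the same numbers $\theta_{i,j}$. Let $n$ be the complex dimension of the $F_h$. By Lemma~\ref{lem-theta}, $\theta_{n-1,j}(F_h)$ is independent of $h$ for $j\leq k$, while
\[
\theta_{n-1,k+1}(F_h)-\theta_{n-1,k+1}(F_{h'})=\iota\,(h-h').
\]
Together with Lemma~\ref{lem-inv}, this proves (3). In degrees $i<n-1$ only $\zeta=1$ contributes, so $\theta_{i,j}(F_h)=\theta_{i,j}(U(\cB_h))$. Finally, $\theta_{n,j}(F_h)$ is determined by the other degrees and the Euler characteristic. This proves (2).
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ar}
E.~Artal Bartolo, \emph{Topology of arrangements and position of singularities}, Ann. Fac. Sci. Toulouse Math. (6) \textbf{23} (2014), 223--265.

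\bibitem{ACCM}
E.~Artal Bartolo, J.~Carmona Ruber, J.~I. Cogolludo Agust\'in and M.~\'A. Marco Buzun\'ariz, \emph{Invariants of combinatorial line arrangements and Rybnikov's example}, in: Singularity theory and its applications, Adv. Stud. Pure Math. \textbf{43}, Math. Soc. Japan, Tokyo, 1--34.

\bibitem{AFG}
E.~Artal Bartolo, V.~Florens and B.~Guerville-Ball\'e, \emph{A topological invariant of line arrangements}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{17} (2017), 949--968.

\bibitem{Br}
E.~Brieskorn, \emph{Sur les groupes de tresses}, S\'eminaire Bourbaki, Exp.~401, Lecture Notes in Math. \textbf{317}, Springer, 1973, 21--44.

\bibitem{CDO}
D.~C. Cohen, A.~Dimca and P.~Orlik, \emph{Nonresonance conditions for arrangements}, Ann. Inst. Fourier \textbf{53} (2003), 1883--1896.

\bibitem{DS}
G.~Denham and A.~I. Suciu, \emph{Multinets, parallel connections, and Milnor fibrations of arrangements}, Proc. London Math. Soc. \textbf{108} (2014), 1435--1470.

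\bibitem{DP}
A.~Dimca and \c{S}.~Papadima, \emph{Non-abelian cohomology jump loci from an analytic viewpoint}, Commun. Contemp. Math. \textbf{16} (2014), 1350025.

\bibitem{Gr}
A.~Grothendieck, \emph{On the de Rham cohomology of algebraic varieties}, Publ. Math. IH\'ES \textbf{29} (1966), 95--103.

\bibitem{OS}
P.~Orlik and L.~Solomon, \emph{Combinatorics and topology of complements of hyperplanes}, Invent. Math. \textbf{56} (1980), 167--189.

\bibitem{PS1}
\c{S}.~Papadima and A.~I. Suciu, \emph{Geometric and algebraic aspects of $1$-formality}, Bull. Math. Soc. Sci. Math. Roumanie \textbf{52} (2009), 355--375.

\bibitem{PS2}
\c{S}.~Papadima and A.~I. Suciu, \emph{The Milnor fibration of a hyperplane arrangement: from modular resonance to algebraic monodromy}, Proc. London Math. Soc. \textbf{114} (2017), 961--1004.

\bibitem{Ry}
G.~L. Rybnikov, \emph{On the fundamental group of the complement of a complex hyperplane arrangement}, Funct. Anal. Appl. \textbf{45} (2011), 137--148.

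\bibitem{Su}
A.~I. Suciu, \emph{Hyperplane arrangements with non-formal Milnor fibers}, arXiv:2603.07301.

\bibitem{Sul}
D.~Sullivan, \emph{Infinitesimal computations in topology}, Publ. Math. IH\'ES \textbf{47} (1977), 269--331.

\bibitem{XYZ}
B.~Xie, C.~Yu and Z.~Zheng, \emph{Monodromy eigenvalues of Milnor fibers for line arrangements}, arXiv:2609.06416.

\bibitem{Zu}
H.~Zuber, \emph{Non-formality of Milnor fibers of line arrangements}, Bull. London Math. Soc. \textbf{42} (2010), 905--911.

\end{thebibliography}

\end{document}
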